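# Large-time existence for the Green–Naghdi and Boussinesq–Peregrine equations over large bathymetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varepsilon$ be the wave amplitude and $\mu$ the shallowness parameter. Over a bottom with variations of order one, solutions of the Green–Naghdi equations were known to exist for a time of order $1$. Duchêne and Israwi asked whether they exist for a time of order $1/\varepsilon$. We prove this in dimension one, uniformly in $\mu\in(0,1]$. In dimensions one and two we prove it, with uniform Sobolev bounds, whenever $\varepsilon\ge\mu^N$ for some fixed $N$. This second result also holds for the Boussinesq–Peregrine system. We show that the condition $\varepsilon\ge\mu^N$ is necessary for uniform bounds over every non-flat bottom, and that the loss of derivatives must grow linearly with $N$.

## 1. Introduction

### 1.1 The problem

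Let $d\in\{1,2\}$ and $\varepsilon,\mu\in(0,1]$. Fix a bottom $b\in L^\infty(\mathbb R^d)$ with $\nabla b\in H^k$ for all $k$ and
$$h_b:=1-b\ge h_0>0 .$$
No smallness is assumed on $b$. The unknown $U=(\zeta,u)$ consists of the surface elevation and the averaged velocity. Write
$$h=h_b+\varepsilon\zeta,\qquad \theta=\operatorname{div}u,\qquad D_t=\partial_t+\varepsilon u\cdot\nabla .$$

The (Serre–)Green–Naghdi system is
$$\partial_t\zeta+\operatorname{div}(hu)=0,\qquad hD_tu+h\nabla\zeta+\mu\nabla p+\mu p_b\nabla b=0, \tag{GN}$$
where
$$p=h^2\Big(\frac a3+\frac c2\Big),\quad p_b=h\Big(\frac a2+c\Big),\quad a=-hD_t\theta+\varepsilon h\theta^2,\quad c=D_t(u\cdot\nabla b). \tag{1.1}$$
The operator acting on $\partial_tu$ in (GN) is $\mathfrak T[h]=h+\mu\mathcal T[h]$, where
$$\mathcal T[h]u=\nabla\Big(-\frac{h^3}3\theta+\frac{h^2}2u\cdot\nabla b\Big)+\Big(-\frac{h^2}2\theta+h\,u\cdot\nabla b\Big)\nabla b .$$
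Put $\mathfrak T_0=\mathfrak T[h_b]$ and $\mathcal T_0=\mathcal T[h_b]$. The Boussinesq–Peregrine system is
$$\partial_t\zeta+\operatorname{div}(hu)=0,\qquad \mathfrak T_0\partial_tu+h_b(\varepsilon u\cdot\nabla u+\nabla\zeta)=0. \tag{BP}$$

We write $|\cdot|_k$ for the $H^k$ norm and $|\cdot|_\infty$ for the $L^\infty$ norm. The energy spaces $X^k$ are defined by
$$\Gamma u=(u,\sqrt\mu\operatorname{div}u),\qquad \|U\|_k=|\zeta|_k+|\Gamma u|_k .$$

### 1.2 Previous results

Local well-posedness of (GN) is due to Li [12], Israwi [11], Alvarez-Samaniego and Lannes [1], and Duchêne and Israwi [9]. We use the following form of it.

**Local theory** ([9, Theorems 1 and 3]; for $d=1$ see also [11]). *Let $k\ge4$ be an integer and let $U_0\in X^k$ satisfy $\inf(h_b+\varepsilon\zeta_0)>0$. Then (GN) and (BP) each have a unique maximal solution $U\in C([0,T^*);X^k)$. The lifespan $T^*$ is bounded below in terms of $b$, $\|U_0\|_k$ and $\inf(h_b+\varepsilon\zeta_0)$.*

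For a bottom of size $\beta$, this lower bound is of order $1/\max(\varepsilon,\beta)$. It is therefore of order $1$ here, whereas nonlinear effects appear at times of order $1/\varepsilon$. Reaching the time $1/\varepsilon$ is stated as an open problem in [9, §1.3].

Over large bathymetry, the time $1/\varepsilon$ has been reached for other equations:

- the shallow water equations, by Bresch and Métivier [2];
- a *modified* Boussinesq–Peregrine system, by Mésognon-Gireau [15];
- a special class of one-dimensional Boussinesq-like systems, by Li, Saut and Xu [13];
- the water waves equations, by Mésognon-Gireau [16] with surface tension and by Fradin and Melinand [10] without it.

Molinet and Talhouk [17] obtained global solutions of (BP) for $d=1$ and small bottom variations.

The usual strategy is to control space derivatives by time derivatives, or by powers of the linearized operator. As explained in [9], it fails for (GN) because this operator has order zero. System (BP) has the same linearized operator.

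### 1.3 Results

Constants may depend on $b$, on the Sobolev indices, and on $N$ and $M$. They never depend on $\varepsilon$ or $\mu$, unless we say so. All Sobolev indices are integers.

**Theorem 1.** *Consider (GN) or (BP) with $d\in\{1,2\}$. Let $n\ge4$, $N\ge0$, $M>0$, and let $s\ge5n(N+\frac12)+3$ be even. There are $T\in(0,1]$ and $C$ with the following property. If $\|U_0\|_s\le M$, $\tau\ge1$ and*
$$\varepsilon\tau\big(1+(\mu^N\tau)^n\big)\le T,$$
*then $T^*>\tau$ and $\sup_{[0,\tau]}\|U\|_n\le C\big(1+(\mu^N\tau)^n\big)$.*

*In particular, if $\mu^N\le\varepsilon\le T/2$, the solution exists on $[0,T/(2\varepsilon)]$ and satisfies $\|U\|_n\le2C$ there.*

This includes the Boussinesq regime $\varepsilon\sim\mu$. No irrotationality or preparation of the data is assumed. For all $\varepsilon\le T/2$ and all $\mu$, the theorem gives uniform bounds up to the time $\min(T/(2\varepsilon),\mu^{-N})$. For comparison, the modelling error $O(\mu^2t)$ of (GN) is small only for $t\ll\mu^{-2}$.

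In dimension one, existence requires no relation between the parameters.

**Theorem 2.** *Consider (GN) with $d=1$, and let $M>0$. There are $T,\varepsilon_0,C>0$ such that $T^*>T/\varepsilon$ whenever $\varepsilon\le\varepsilon_0$, $\mu\in(0,1]$ and $\|U_0\|_8\le M$. Moreover, on $[0,T/\varepsilon]$,*
$$h\ge h_0/2,\qquad \|U\|_0+|u|_\infty\le C,\qquad |\zeta|_\infty+\sqrt\mu\,|\partial_xu|_\infty\le C(1+\mu^{1/4}t).$$

The next result shows that Theorem 2 cannot come with uniform bounds in $X^4$.

**Theorem 3.** *Consider (GN) or (BP) with $d\in\{1,2\}$ and $b$ non-constant. Let $s\ge n\ge4$ and $T>0$. Take any sequence of parameters along which $\varepsilon^n\mu^{n/2-s}\to0$. Then there are data $U_0\in C_c^\infty$ such that*
$$\|U_0\|_s\to0\qquad\text{and}\qquad \sup_{t<T^*,\ t\le T/\varepsilon}\|U(t)\|_n\to\infty .$$

For $\varepsilon=\mu^N$, the hypothesis reads $s<n(N+\frac12)$. The regularity required in Theorem 1 is therefore optimal up to a numerical factor. We also obtain a complete description of the regimes with uniform bounds.

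**Corollary 4.** *Let $b$ be non-constant and $\mathcal P\subset(0,1]^2$. For (GN), and for (BP), the following are equivalent.*

1. *There are $s\ge 4$ and $T,\varepsilon_0,C>0$ such that, for all $(\varepsilon,\mu)\in\mathcal P$ with $\varepsilon\le\varepsilon_0$ and all $\|U_0\|_s\le1$, the solution exists on $[0,T/\varepsilon]$ and satisfies $\|U\|_4\le C$ there.*
2. *There are $N,\varepsilon_0>0$ such that $\varepsilon\ge\mu^N$ for all $(\varepsilon,\mu)\in\mathcal P$ with $\varepsilon\le\varepsilon_0$.*

*Proof.* Theorem 1 shows that (2) implies (1). If (2) fails, choose $(\varepsilon_j,\mu_j)\in\mathcal P$ with $\varepsilon_j\le1/j$ and $\varepsilon_j<\mu_j^j$. Theorem 3 then applies with $n=4$ and every $s\ge4$. ∎

**What remains open.** Suppose $\varepsilon$ is smaller than every power of $\mu$, as when $\mu$ is fixed. For (GN) with $d=2$, and for (BP), we do not decide whether solutions exist, with growing norms, up to the time $T/\varepsilon$. Theorem 1 still gives $T^*\gtrsim\min\big(\varepsilon^{-1},(\varepsilon\mu^{4N})^{-1/5}\big)$ for small $\varepsilon$.

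### 1.4 Method

The starting point is Duchêne's analysis [7] of the Favrie–Gavrilyuk relaxation, developed further in [8]. That singular limit mixes terms of order zero and order one, and [7] makes two points.

- An order-zero oscillation $\partial_tf=i\omega(x)f$ creates small spatial scales. The oscillating component must therefore be small to high order.
- For solutions prepared in this way, one first estimates time derivatives. One then recovers space derivatives by inverting the singular operator off its kernel, and treats the kernel separately. This scheme goes back to Browning and Kreiss [3] and Schochet [18].

We apply these ideas to (GN) itself. Its linear part has order one at frequencies below $\mu^{-1/2}$. At higher frequencies it behaves like an oscillator whose frequency depends on $x$.

We show that the linear operator, completed on its kernel, is uniformly elliptic on a spectral subspace (§3). Smooth data lie in that subspace up to a high power of $\mu$, so they are automatically prepared. A Galerkin projection then gives a smooth approximate solution on $[0,T/\varepsilon]$ (§4). The remainder is controlled by interpolation (§5) or, for $d=1$, by an oscillator energy along particle paths (§6). Theorem 3 realizes the toy model of [7] inside the nonlinear equations (§7).

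We also use the relative energy method of Dafermos and DiPerna [4, 6] and the classical sound-speed variable [14]. The growth mechanism in §7 is analogous to phase mixing in cold plasmas [5].

## 2. Energy estimates

Call $U$ *admissible* if $\varepsilon|\zeta|_\infty\le h_0/2$. We freely use the embedding $H^2\subset L^\infty$ and Moser's product, composition and commutator estimates. The last of these is
$$|[\partial^\gamma,f]g|_0\lesssim|\nabla f|_\infty|g|_{k-1}+|f|_k|g|_\infty,\qquad|\gamma|\le k .$$

The formal adjoint of $\Gamma$ is $\Gamma^*(f,g)=f-\sqrt\mu\nabla g$. Let $G[h]$ be the symmetric matrix of the quadratic form
$$(w,\vartheta)\in\mathbb R^d\times\mathbb R\ \longmapsto\ h|w|^2+h\Big(\sqrt\mu\,w\cdot\nabla b-\frac h2\vartheta\Big)^2+\frac{h^3}{12}\vartheta^2 .$$
It is uniformly positive definite for admissible $U$, and $\mathfrak T[h]=\Gamma^*G[h]\Gamma$. The second equation of (GN) becomes
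$$\Gamma^*\big(G[h]D_t\Gamma u+\varepsilon q(h,u)\big)+h\nabla\zeta=0, \tag{2.1}$$
where, with $\kappa=u\cdot(\nabla^2b)u$,
$$q(h,u)=\Big(\mu h\big(\kappa+\tfrac12h\theta^2\big)\nabla b,\ -\sqrt\mu\,\big(\tfrac12h^2\kappa+\tfrac13h^3\theta^2\big)\Big).$$
We shall trade a derivative for a factor $\mu^{-1/2}$ by means of the identities
$$g\nabla f=-\Gamma^*\big(f\nabla g,\ \mu^{-1/2}fg\big),\qquad h\nabla\zeta=\Gamma^*\Big(\zeta\nabla b,\ -\mu^{-1/2}\big(h_b\zeta+\tfrac\varepsilon2\zeta^2\big)\Big). \tag{2.2}$$

**Lemma 2.1.** *Let $k\ge0$, and let $\zeta$ be admissible with $|\zeta|_{\max(k,3)}\le M$. For $f\in H^k$, the equation $\mathfrak T[h]v=\Gamma^*f$ has a unique solution with $\Gamma v\in L^2$. It satisfies $|\Gamma v|_k\le C|f|_k$.*

*Proof.* The case $k=0$ is the Lax–Milgram lemma. For $|\gamma|\le k$ we have
$$\mathfrak T[h]\partial^\gamma v=\Gamma^*\big(\partial^\gamma f-[\partial^\gamma,G]\Gamma v\big),\qquad |[\partial^\gamma,G]\Gamma v|_0\le C|\Gamma v|_{k-1}.$$
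Induct on $k$, using a difference quotient for the last derivative. ∎

**Lemma 2.2.** *Let $U$ be an admissible solution of (GN) or (BP) with $\|U\|_4\le M$. Let $(z,\Gamma v)\in C_tL^2\cap C_t^1H^{-1}$ solve*
$$D_tz+\operatorname{div}(hv)=f_1$$
*together with, respectively,*
$$\Gamma^*G[h]D_t\Gamma v+h\nabla z=\Gamma^*f_2\qquad\text{or}\qquad\mathfrak T_0\partial_tv+h_b(\varepsilon u\cdot\nabla v+\nabla z)=\Gamma^*f_2,$$
*where $f=(f_1,f_2)\in L^1_tL^2$. Then there is an energy $E\simeq\|(z,v)\|_0^2$ such that $E'\le C\varepsilon E+C|f|_0E^{1/2}$.*

*Proof.* For (GN), take $E=\frac12\int z^2+\Gamma v\cdot G[h]\Gamma v$. Since $D_th=-\varepsilon h\theta$,
$$\frac{d}{dt}\,\frac12\int\Gamma v\cdot G\Gamma v=\int\Gamma v\cdot GD_t\Gamma v+\frac\varepsilon2\int\Gamma v\cdot\Lambda(u)\Gamma v. \tag{2.3}$$
Here $\Lambda(u)=(\operatorname{div}u)(G-h\partial_hG)+u\cdot\nabla_xG$, with $\nabla_x$ taken at fixed $h$. The matrix $\Lambda(u)$ is bounded, and $\int z\operatorname{div}(hv)+hv\cdot\nabla z=0$. The inequality follows.

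For (BP), take $E=\frac12\int(h_b/h)z^2+\Gamma v\cdot G[h_b]\Gamma v$. The first derivatives of $h_b/h$ in $t$ and $x$ are $O(\varepsilon)$. In particular $(h_b/h)\operatorname{div}(hv)=\operatorname{div}(h_bv)+O(\varepsilon|v|)$, and the same cancellation occurs. The transport terms are integrated by parts.

To justify these computations, mollify in $x$. The mollifier commutes with $\Gamma$ and $\Gamma^*$, and the commutators with the Lipschitz coefficients tend to zero by Friedrichs' lemma. ∎

The next lemma uses the fact that the linear operator has order zero. The bottom enters the top-order estimate as a source term and does not affect the exponential rate.

**Lemma 2.3.** *Let $m\ge5$. Let $U\in C([0,t_1];X^m)$ be an admissible solution of (GN) or (BP) with $\|U\|_{m-1}\le M$. Then*
$$\|U(t)\|_m\le Ce^{C\varepsilon t}\big(\|U(0)\|_m+\mu^{-1/2}t\big).$$

*Proof.* Put $\Theta=\mu^{-1/2}+\varepsilon\|U\|_m$, and consider (GN) first. Since $|\sqrt\mu\,\theta^2|_k\lesssim|\theta|_\infty|\sqrt\mu\,\theta|_k$, we have $|q|_k\le C\|U\|_k$ for $k\le m$.

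Apply Lemma 2.1 to
$$\mathfrak T[h]\partial_tu=-h\nabla\zeta-\varepsilon\Gamma^*\big(G\,(u\cdot\nabla)\Gamma u+q\big).$$
Use $h\nabla\zeta=\Gamma^*(h\nabla\zeta,0)$ with $k=2$, and (2.2) with $k=m-1$. For both $F=\Gamma\partial_tu$ and $F=D_t\Gamma u$, this gives
$$|F|_\infty\le C,\qquad|F|_{m-1}\le C\Theta. \tag{2.4}$$

For $|\gamma|\le m$, the pair $(z,v)=\partial^\gamma U$ solves the system of Lemma 2.2 with
$$-f_1=[\partial^\gamma,h_b]\theta+[\partial^\gamma,\nabla h_b]\cdot u+\varepsilon\big([\partial^\gamma,\zeta]\theta+[\partial^\gamma,u]\cdot\nabla\zeta-v\cdot\nabla\zeta\big),$$
$$-\Gamma^*f_2=\Gamma^*\big([\partial^\gamma,G]D_t\Gamma u+\varepsilon G[\partial^\gamma,u\cdot\nabla]\Gamma u+\varepsilon\partial^\gamma q\big)+\varepsilon[\partial^\gamma,\zeta]\nabla\zeta+[\partial^\gamma,h_b]\nabla\zeta .$$
We claim that $f$ can be chosen with $|f|_0\le C\Theta$.

- The terms with an explicit factor $\varepsilon$ are $O(\varepsilon\|U\|_m)$ by Moser's estimates.
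- The first two terms of $f_1$ are bounded by $C(|\theta|_{m-1}+|u|_{m-1})\le C\mu^{-1/2}$.
- Write $G[h]=G[h_b]+\varepsilon G'$, where $|G'|_m\le C\|U\|_m$ and $|\nabla G'|_\infty\le C$. Then (2.4) gives $|[\partial^\gamma,G]D_t\Gamma u|_0\le C\Theta$.
- The last term is a sum of expressions $g\nabla\partial^{\gamma'}\zeta$, with $|\gamma'|\le m-1$ and $g$ a multiple of a derivative of $h_b$. By (2.2), it contributes $O(\mu^{-1/2})$ to $|f_2|_0$.

For (BP), $f_1$ is unchanged and
$$-\Gamma^*f_2=\Gamma^*[\partial^\gamma,G[h_b]]\Gamma\partial_tu+\varepsilon[\partial^\gamma,h_bu\cdot\nabla]u+[\partial^\gamma,h_b]\nabla\zeta .$$
Both (2.4) and the bound on $f$ follow in the same way. In either case, sum the inequalities of Lemma 2.2 over $\gamma$ and apply Gronwall's lemma. ∎

Induction on $m$ and the local theory give a **continuation criterion**: *a solution with data in $X^s$, $s\ge4$, which is admissible and bounded in $X^4$ on a bounded interval $[0,t_1)$ satisfies $T^*>t_1$.*

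We say that $\bar U=(\bar\zeta,\bar u)$ has *residual* $r=(r_1,r_2)$ if inserting it in the left-hand sides of the system gives $(r_1,\Gamma^*r_2)$. A bar denotes a quantity computed from $\bar U$.

**Lemma 2.4.** *Let $\bar U\in C^1([0,t_1];X^4)$ be admissible, with residual $r$. Assume that $\bar\zeta$, $\bar u$, $\operatorname{div}\bar u$ and their first derivatives in $(t,x)$ are bounded by $M$. Let $U\in C([0,t_1];X^4)$ be an admissible solution. In the case of (BP) only, assume also that $\|U\|_4\le M$. Then*
$$\|(U-\bar U)(t)\|_0\le Ce^{C\varepsilon t}\Big(\|(U-\bar U)(0)\|_0+\int_0^t|r|_0\Big).$$

For (GN), the constant is thus independent of all norms of $U$. This is essential in §6.

*Proof.* Let $(z,v)=U-\bar U$. Then
$$\partial_tz+\operatorname{div}(hv)+\varepsilon\operatorname{div}(z\bar u)=-r_1. \tag{2.5}$$

For (BP), apply Lemma 2.2 with
$$f_1=-r_1-\varepsilon z\bar\theta+\varepsilon v\cdot\nabla z,\qquad f_2=-r_2-(\varepsilon h_bv\cdot\nabla\bar u,\,0).$$
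Since $|\nabla z|_\infty\le C$, Gronwall's lemma gives the result.

For (GN), subtracting the two versions of (2.1) gives
$$\Gamma^*\big(G[h]D_t\Gamma v+\varepsilon q(h,v)\big)+h\nabla z=-\Gamma^*(f+r_2),$$
where
$$f=(G[h]-G[\bar h])\bar D_t\Gamma\bar u+\varepsilon G[h](v\cdot\nabla)\Gamma\bar u+\varepsilon\big(q(h,u)-q(h,v)-q(\bar h,\bar u)\big)+\varepsilon(z\nabla\bar\zeta,0).$$
The function $q$ is quadratic in its second argument, so the terms quadratic in $v$ cancel in $f$. Hence $|f|\le C\varepsilon(|z|+|\Gamma v|)$ pointwise.

Now use (2.3) with $\Lambda(u)=\Lambda(v)+\Lambda(\bar u)$. The cubic terms cancel because of the pointwise identity
$$\tfrac12\Gamma v\cdot\Lambda(v)\Gamma v=\Gamma v\cdot q(h,v).$$
Indeed, with $\theta$ and $\kappa$ computed from $v$ and with $w=v\cdot\nabla b$, both sides equal
$$\mu\big(-\tfrac13h^3\theta^3+\tfrac12h^2\theta^2w-\tfrac12h^2\theta\kappa+hw\kappa\big).$$
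The matrix $\Lambda(\bar u)$ is bounded. Adding the integral of $z$ times (2.5), we obtain $E'\le C\varepsilon E+C|r|_0E^{1/2}$ for $E=\frac12\int z^2+\Gamma v\cdot G[h]\Gamma v$. Gronwall's lemma concludes the proof. ∎

## 3. The slow subspace

Give $X^0$ the inner product
$$\langle U,U'\rangle=\int\zeta\zeta'+\Gamma u\cdot G[h_b]\Gamma u' .$$
Its norm is uniformly equivalent to $\|\cdot\|_0$. Both systems linearize to $\partial_tU+\mathcal LU=0$, where
$$\mathcal LU=\big(\operatorname{div}(h_bu),\ \mathfrak T_0^{-1}(h_b\nabla\zeta)\big).$$
By Lemma 2.1 and (2.2), $\mathcal L$ is bounded on $X^0$ for each $\mu$, and $\|\mathcal LU\|_k\le C\|U\|_{k+1}$ uniformly in $\mu$. It is skew-adjoint. Direct computation gives
$$h_b^{-1}\mathfrak T_0u=u+\mu\nabla\alpha(u)+\mu\beta(u)\nabla b, \tag{3.1}$$
where
$$\alpha(u)=-\frac{h_b}3\operatorname{div}(h_bu)+\frac{h_b}6u\cdot\nabla b,\qquad\beta(u)=-\frac16\operatorname{div}(h_bu)+\frac13u\cdot\nabla b .$$

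When $d=2$ we must also control the kernel of $\mathcal L$. Let $\nabla^\perp=(-\partial_2,\partial_1)$, and define $\mathcal R:H^1\subset L^2\to X^0$ by
$$\mathcal Rf=\big(0,\,-h_b^{-1}\nabla^\perp(h_bf)\big).$$
The divergence of the second component involves only first derivatives of $f$. Therefore
$$\|\mathcal Rf\|_k\lesssim|f|_{k+1}\lesssim|f|_0+\|\mathcal Rf\|_k, \tag{3.2}$$
and $\mathcal R$ is closed. By (3.1), its adjoint is
$$\Omega U=h_b\operatorname{curl}\big(u+\mu\beta(u)\nabla b\big),$$
defined for those $U\in X^0$ for which this distribution lies in $L^2$. We have $|\Omega U|_k\lesssim\|U\|_{k+1}$. Clearly $\mathcal L\mathcal R=0$, so $\Omega\mathcal L=0$ by duality. When $d=1$, set $\mathcal R=\Omega=0$.

By von Neumann's theorem, the operator
$$\mathcal A=1-\mathcal L^2+\mathcal R\Omega$$
is self-adjoint, and $\mathcal A\ge1$. It commutes with the bounded operator $\mathcal L$, and so do its spectral projections. Define
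$$K=\mu^{-1/5},\qquad\Pi=\mathbf 1_{[1,K^2]}(\mathcal A),\qquad[U]_k=\langle\mathcal A^{k/2}U,\mathcal A^{k/2}U\rangle^{1/2}.$$
Since $\mathcal A:X^{k+2}\to X^k$ is uniformly bounded,
$$[U]_k\le C\|U\|_k\qquad\text{for even }k. \tag{3.3}$$
The converse inequality is false in general, but it holds on the range of $\Pi$.

**Lemma 3.1.** *For each $k\ge0$ there are $\mu_k,C>0$ such that, for $\mu\le\mu_k$, every $U\in\operatorname{Ran}\Pi$ belongs to $X^k$ and satisfies $\|U\|_k\le C[U]_k$.*

*Proof.* The case $k=0$ is clear. Assume the result up to order $k$, and let $U\in\operatorname{Ran}\Pi$.

We have $\mathcal LU\in\operatorname{Ran}\Pi$ and $[\mathcal LU]_j\le[U]_{j+1}\le K[U]_j$ for all $j$. Also $|\Omega U|_0\le[U]_1$. If $k\ge1$, apply (3.2) and the induction hypothesis to $\mathcal R\Omega U=(\mathcal A-1+\mathcal L^2)U\in\operatorname{Ran}\Pi$. In all cases we obtain
$$S_k:=\|U\|_k+\|\mathcal LU\|_k+|\Omega U|_k\le C[U]_{k+1}. \tag{3.4}$$

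For $\ell\in\mathbb R^d\setminus\{0\}$, let $\mathfrak d_\ell f=(f(\cdot+\ell)-f)/|\ell|$, so that $|\mathfrak d_\ell f|_k\le|\nabla f|_k$. Write $\mathcal LU=(f,g)$. We estimate the three parts of $\|\mathfrak d_\ell U\|_k$.

First, (3.1) gives $\nabla(\zeta-\mu\alpha(g))=g+\mu\beta(g)\nabla b$. Hence
$$|\mathfrak d_\ell\zeta|_k\le CS_k+C\sqrt\mu\,\|\mathfrak d_\ell\mathcal LU\|_k .$$

Second, $\operatorname{div}u=(f+u\cdot\nabla b)/h_b$. Hence $|\operatorname{div}u|_k\le CS_k$ and
$$\sqrt\mu\,|\mathfrak d_\ell\operatorname{div}u|_k\le CS_k+C\sqrt\mu\,\big(\|\mathfrak d_\ell U\|_k+\|\mathfrak d_\ell\mathcal LU\|_k\big).$$

Third, the inequality $|\xi||\hat u|\le|\xi\cdot\hat u|+|\xi^\perp\cdot\hat u|$ gives
$$|\mathfrak d_\ell u|_k\le|\operatorname{div}u|_k+|h_b^{-1}\Omega U|_k+\mu|\mathfrak d_\ell(\beta(u)\nabla b)|_k\le CS_k+C\sqrt\mu\,\|\mathfrak d_\ell U\|_k .$$
When $d=1$, only the divergence term is needed.

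Let $m_\ell$ be the supremum of $\|\mathfrak d_\ell U\|_k/[U]_{k+1}$ over nonzero $U\in\operatorname{Ran}\Pi$. It is finite by the induction hypothesis. The three estimates and (3.4) give
$$m_\ell\le C+C\sqrt\mu\,(1+K)\,m_\ell .$$
Since $\sqrt\mu\,K=\mu^{3/10}$, the last term can be absorbed for small $\mu$. Thus $m_\ell\le C$ uniformly in $\ell$, which is the result at order $k+1$. ∎

Let $k\ge2$ be even, let $i\ge0$, and let $\mu$ be small depending on $k+i$. Lemma 3.1, (3.3) and the spectral theorem give
$$\|\Pi F\|_{k+i}\le CK^i\|F\|_k,\qquad\|(1-\Pi)F\|_1\le CK^{1-k}\|F\|_k. \tag{3.5}$$
The second bound follows by interpolating between $\|(1-\Pi)F\|_0\le CK^{-k}\|F\|_k$ and $\|(1-\Pi)F\|_k\le C\|F\|_k$.

Finally, we compare $\mathcal A$ with the differential operator obtained by setting $\mu=0$:
$$\mathcal A_0U=U-\Big(\operatorname{div}(h_b\nabla\zeta),\ \nabla\operatorname{div}(h_bu)+h_b^{-1}\nabla^\perp(h_b^2\operatorname{curl}u)\Big).$$
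The curl term is omitted when $d=1$. The principal part of $\mathcal A_0$ is the *scalar* operator $-h_b\Delta$.

We have
$$\mathfrak T_0^{-1}(h_b\nabla\zeta)=\nabla\zeta-\mu\,\mathfrak T_0^{-1}\mathcal T_0\nabla\zeta. \tag{3.6}$$
Together with Lemma 2.1 and the formula for $\Omega$, this gives $\|(\mathcal A-\mathcal A_0)F\|_k\le C\mu|F|_{k+4}$. Writing $\mathcal A^j-\mathcal A_0^j=\sum_{i<j}\mathcal A^i(\mathcal A-\mathcal A_0)\mathcal A_0^{j-1-i}$, we conclude that
$$\|(\mathcal A^j-\mathcal A_0^j)F\|_0\le C\mu|F|_{2j+2}. \tag{3.7}$$

## 4. A smooth approximate solution up to time $1/\varepsilon$

**Proposition 4.1.** *Consider (GN) or (BP). Let $s\ge8$ be even, let $M>0$, and put $\delta=\mu^{(s-3)/5}$. There are $T_0,\varepsilon_0,C>0$ with the following property. For $\varepsilon\le\varepsilon_0$, $\mu\in(0,1]$ and $\|U_0\|_s\le M$, there is an admissible $\bar U\in C^1([0,T_0/\varepsilon];X^s)$, with residual $r$, such that*
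$$\|\bar U\|_s+\|\partial_t\bar U\|_{s-2}\le C,\qquad\|\bar U(0)-U_0\|_1\le C\delta,\qquad|r|_1\le C\varepsilon\delta .$$

The residual carries the factor $\varepsilon$ because $\Pi$ commutes exactly with $\mathcal L$.

*Proof.* If $\mu$ exceeds a fixed positive constant, take $\bar U=0$. We may therefore assume that Lemma 3.1 holds up to order $s+5$.

**Step 1: change of unknown.** Set
$$\zeta=\eta+\frac{\varepsilon\eta^2}{4h_b},\qquad\lambda=1+\frac{\varepsilon\eta}{2h_b},\qquad W=(\eta,u),$$
so that $h=h_b\lambda^2$. The initial value is $\eta_0=2\zeta_0/(1+\sqrt{1+\varepsilon\zeta_0/h_b})$, and $\|W_0\|_s\le C$ for small $\varepsilon$.

Divide the first equation by $\lambda$. Apply $\mathfrak T[h]^{-1}$ to the second equation of (GN), or $\mathfrak T_0^{-1}$ to that of (BP). The system becomes
$$\partial_tW+\mathcal LW+\varepsilon\mathcal Q(W)+\varepsilon\mu\mathcal N(W)=0, \tag{4.1}$$
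where $\mathcal N=(0,\mathcal N_2)$ and
$$\mathcal Q(W)=\Big(u\cdot\nabla\eta+\frac\eta2\operatorname{div}u-\frac{\eta\,u\cdot\nabla h_b}{2h_b},\ \ u\cdot\nabla u+\nabla\frac{\eta^2}{4h_b}\Big).$$

For (BP), $\mathcal N_2=-\mathfrak T_0^{-1}\mathcal T_0\mathcal Q_2$. For (GN), write the second equation as
$$\mathfrak T[h]\partial_tu+hw+\varepsilon\mu Q=0,\qquad w=\nabla\eta+\varepsilon\mathcal Q_2 .$$
By (1.1), $Q$ is a polynomial in $W$ and its derivatives of order at most three. With $g=\mathfrak T_0^{-1}\mathcal T_0\nabla\eta$, identity (3.6) gives
$$\mathcal N_2=\mathfrak T[h]^{-1}\Big\{Q-\varepsilon^{-1}\big(\mathcal T[h]w-\mathcal T_0\nabla\eta\big)+\varepsilon^{-1}\big(\mathfrak T[h]-\mathfrak T_0\big)g\Big\}.$$
The expression in braces is a polynomial, without constant term, in derivatives of $W$ of order at most three and derivatives of $g$ of order at most two. Its coefficients and all their derivatives are uniformly bounded. Moreover $|g|_k\le C|\eta|_{k+3}$.

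Lemma 2.1 and Moser's estimates now show that, for $|W|_s$ bounded and $\varepsilon$ small,
$$\|\mathcal N(W)\|_s\le C|W|_{s+5},\qquad|\mathcal Q(W)|_k\le C|W|_{k+1}. \tag{4.2}$$

**Step 2: the projected equation.** From now on $W$ denotes the solution of
$$\partial_tW+\mathcal LW+\varepsilon\Pi(\mathcal Q+\mu\mathcal N)(W)=0,\qquad W(0)=\Pi W_0. \tag{4.3}$$
By (3.3), $[W(0)]_s\le M_1$ for some constant $M_1$. For small $\varepsilon$, (4.3) is a locally Lipschitz ordinary differential equation on the ball $[W]_s<M_1+1$ of the Hilbert space $\operatorname{Ran}\Pi$. On this ball, Lemma 3.1 and (4.2) give
$$\|W\|_{s+i}\le CK^i\ \ (0\le i\le5),\qquad|\mathcal Q|_{s+i}\le CK^{i+1}\ \ (-1\le i\le2),\qquad\mu\|\mathcal N\|_s\le C. \tag{4.4}$$

Let $j=s/2$. Since $\mathcal L$ is skew-adjoint and commutes with $\mathcal A$,
$$\frac12\frac d{dt}[W]_s^2=-\varepsilon\langle\mathcal A^j\mathcal Q,\mathcal A^jW\rangle+O(\varepsilon).$$
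We make three successive replacements in the inner product, using (3.7) and (4.4).

- Replacing $\mathcal A^j\mathcal Q$ by $\mathcal A_0^j\mathcal Q$ costs $C\mu|\mathcal Q|_{s+2}\le C\mu K^3$.
- Replacing $\mathcal A^jW$ by $\mathcal A_0^jW$ costs $C\mu|\mathcal Q|_{s+1}|W|_{s+2}\le C\mu K^4$.
- Replacing $\langle\cdot,\cdot\rangle$ by $(W,W')_b=\int\eta\eta'+h_bu\cdot u'$ costs $C\mu|\mathcal Q|_{s+1}|W|_{s+1}\le C\mu K^3$.

All three errors are bounded, since $\mu K^5=1$.

Now $\mathcal Q(W)=\sum_iB_i(x,W)\partial_iW+B_0(x,W)$, and the matrices $\operatorname{diag}(1,h_bI_d)B_i$ are symmetric. The principal part of $\mathcal A_0^j$ is scalar, so Moser's estimates give
$$\Big|\mathcal A_0^j\mathcal Q-\sum_iB_i\partial_i\mathcal A_0^jW\Big|_0\le C .$$
An integration by parts then gives $|(\mathcal A_0^j\mathcal Q,\mathcal A_0^jW)_b|\le C$.

Thus $\frac d{dt}[W]_s^2\le C\varepsilon$, and $W$ stays in the ball on an interval $[0,T_0/\varepsilon]$. By (4.3), (4.4) and (3.5), we also have $\|\partial_tW\|_{s-2}\le C$.

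**Step 3: the residual.** The function $W$ solves (4.1) with right-hand side
$$\rho=\varepsilon(1-\Pi)(\mathcal Q+\mu\mathcal N).$$
Since $\|\mathcal Q+\mu\mathcal N\|_s\le CK^2$, (3.5) gives $\|\rho\|_1\le C\varepsilon K^{3-s}=C\varepsilon\delta$. Likewise $\|W(0)-W_0\|_1\le CK^{1-s}\le C\delta$.

Let $\bar U=(\eta+\varepsilon\eta^2/(4h_b),\,u)$. Its residual is $r_1=\lambda\rho_1$ and $r_2=G[\bar h]\Gamma\rho_2$, with $G[h_b]$ in place of $G[\bar h]$ for (BP). The stated bounds follow. ∎

## 5. Proof of Theorem 1

Put $B=1+(\mu^N\tau)^n$ and $R=C_1B$, where $C_1\ge\max(1,2M)$ is chosen below. We then take $T\le\min(T_0,\varepsilon_0)$ with $C_1T$ small. Since $\varepsilon R\le\varepsilon R\tau\le C_1T$, this ensures that $\varepsilon R\tau\le1$ and that every $U$ with $\|U\|_n\le R$ is admissible.

Let $\bar U$ be given by Proposition 4.1. It is defined on $[0,\tau]$. The condition on $s$ gives
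$$\delta\le\mu^{nN+n/2}. \tag{5.1}$$

Suppose that $\|U\|_n\le R$ on $[0,t_1]$, where $t_1\le\tau$ and $t_1<T^*$. Both systems are invariant under $(U,\varepsilon)\mapsto(U/R,\varepsilon R)$. Apply Lemmas 2.3 and 2.4 to $U/R$ and $\bar U/R$, with parameter $\varepsilon R\le1$. On $[0,t_1]$ we obtain
$$\|U-\bar U\|_{n+1}\le CR\mu^{-1/2}\tau,\qquad\|U-\bar U\|_0\le C\delta,$$
with $C$ independent of $C_1$. By interpolation and (5.1),
$$\|U-\bar U\|_n\le C\big(\delta\mu^{-n/2}\tau^n\big)^{\frac1{n+1}}R^{\frac n{n+1}}\le CB^{\frac1{n+1}}R^{\frac n{n+1}}=CC_1^{-\frac1{n+1}}R .$$
Since $\|\bar U\|_n\le C$, we can fix $C_1$ so large that $\|U\|_n\le R/2$ on $[0,t_1]$.

By continuity, $\|U(t)\|_n\le R$ for all $t\le\tau$ with $t<T^*$. The continuation criterion gives $T^*>\tau$. ∎

## 6. Proof of Theorem 2

Let $d=1$. Take $\bar U$ from Proposition 4.1 with $s=8$, so that $\delta=\mu$, and write $(z,v)=U-\bar U$. We work on an interval $[0,t_1]$, with $t_1\le T_0/\varepsilon$ and $t_1<T^*$, on which
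$$\varepsilon|\zeta|_\infty\le h_0/2,\qquad\varepsilon\sqrt\mu\,|\theta|_\infty\le1. \tag{6.1}$$
Lemma 2.4 and the inequality $|v|_\infty^2\le|v|_0|v_x|_0$ give
$$|z|_0+|\Gamma v|_0\le C\mu,\qquad|v|_\infty\le C\mu^{3/4}. \tag{6.2}$$

**Step 1: the total pressure.** Put
$$A=D_tu,\qquad P=\mu p+h_b\zeta+\tfrac\varepsilon2\zeta^2 .$$
Since $D_t\theta=A_x-\varepsilon\theta^2$, the quantities in (1.1) are
$$a=-hA_x+2\varepsilon h\theta^2,\qquad c=b'A+\varepsilon b''u^2. \tag{6.3}$$
The second equation of (GN) can therefore be written in either of the forms
$$\mathfrak T[h]A+h\zeta_x+\varepsilon\Gamma^*\tilde q=0,\qquad P_x+hA+(\mu p_b+\zeta)b'=0. \tag{6.4}$$
Each component of $\tilde q$ has the form $\sqrt\mu\,(c_1\theta^2+c_2u^2)$, where $c_1,c_2$ are polynomials in $h$ with bounded coefficients. The barred quantities satisfy (6.3), and (6.4) with right-hand side $\Gamma^*r_2$.

By (6.1) and (6.2),
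$$\varepsilon\sqrt\mu\,|\theta^2-\bar\theta^2|_0\le C|v_x|_0\le C\sqrt\mu .$$
Subtract the barred version of the first equation in (6.4), and use (2.2) for $h\zeta_x-\bar h\bar\zeta_x$. This gives $\mathfrak T[h](A-\bar A)=\Gamma^*f$ with $|f|_0\le C\sqrt\mu$. Testing against $A-\bar A$, which requires only admissibility, yields
$$|\Gamma(A-\bar A)|_0\le C\sqrt\mu. \tag{6.5}$$

By (1.1) and (6.3), it follows that $\mu|p-\bar p|_0+\mu|p_b-\bar p_b|_0\le C\mu$. Hence $|P-\bar P|_0\le C\mu$. The second equation in (6.4) gives $|(P-\bar P)_x|_0\le C\sqrt\mu$. Therefore
$$|P-\bar P|_\infty\le C\mu^{3/4}. \tag{6.6}$$

**Step 2: an oscillator along each particle path.** Let $y=-h\theta+\frac32b'u$. Then $D_ty=a+\frac32c$, and
$$D_t\zeta=y-\tfrac12b'u,\qquad D_ty=3p/h^2. \tag{6.7}$$
The barred versions have the additional terms $r_1$ and $-\varepsilon r_1\bar\theta$, respectively.

Put $Y=y-\bar y$. We have $D_t=\bar D_t+\varepsilon v\partial_x$, $|r_1|_\infty\le C\mu$, and
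$$\mu(p-\bar p)=P-\bar P-\tfrac12(h+\bar h)z .$$
Using (6.2) and (6.6), we obtain the pointwise relations
$$D_tz=Y+O(\mu^{3/4}),\qquad\mu D_tY=-\frac{3(h+\bar h)}{2h^2}\,z+O\big(\mu^{3/4}+\varepsilon\mu|z|\big). \tag{6.8}$$

Define
$$e=\frac\mu2Y^2+\frac{3z^2}{2(\bar h+\varepsilon z)}\ \simeq\ \mu Y^2+z^2 .$$
At fixed $\bar h$, the derivative of the second term with respect to $z$ is exactly $3(h+\bar h)z/(2h^2)$. The leading terms of (6.8) therefore cancel in $D_te$. Also $D_t\bar h=\varepsilon(\bar\zeta_t+u\bar h_x)=O(\varepsilon)$. Hence
$$D_te\le C\varepsilon e+C\mu^{1/4}\sqrt e .$$

Initially $e\le C\mu^2$, because $\|U_0-\bar U(0)\|_1\le C\mu$. Integrating along the flow of $\varepsilon u$ gives $\sqrt e\le C(\mu+\mu^{1/4}t)$. Since $Y=-hv_x-\varepsilon z\bar\theta+\frac32b'v$, we conclude that
$$|\zeta|_\infty+\sqrt\mu\,|\theta|_\infty\le C(1+\mu^{1/4}t).$$

Choose $T\le T_0$ and $\varepsilon_0$ so small that $C(\varepsilon_0+T)\le\min(h_0/4,1/2)$ and that (6.1) holds strictly at $t=0$. Then (6.1) improves by a factor of two for $t\le T/\varepsilon$. By continuity, all the estimates above hold for every $t\le T/\varepsilon$ with $t<T^*$.

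**Step 3: continuation.** Suppose that $T^*\le T/\varepsilon$. In this step, constants may depend on $\varepsilon$ and $\mu$.

Put $Z_1=(\zeta,y)$, $Z_2=(u,A,P)$ and $Z=(Z_1,Z_2)$. By Steps 1 and 2, $Z$ is bounded in $L^2\cap L^\infty$ on $[0,T^*)$. The quantities
$$\theta=\frac{\frac32b'u-y}{h},\qquad p=\frac{P-h_b\zeta-\frac\varepsilon2\zeta^2}{\mu},\qquad c=b'A+\varepsilon b''u^2,\qquad a=\frac{3p}{h^2}-\frac32c$$
are smooth functions of $(x,Z)$, and so is $p_b$. Hence (6.3), (6.4) and (6.7) take the form
$$\partial_xZ_2=\Phi(x,Z),\qquad D_tZ_1=\Psi(x,Z).$$
Here $\Phi$ and $\Psi$ vanish at $Z=0$, and all their derivatives are bounded for bounded admissible $Z$.

Moser's composition estimate gives $|Z_2|_{k+1}\le C(|Z_1|_k+|Z_2|_k)$. By induction, $|Z_2|_5\le C(1+|Z_1|_4)$. For $k\le4$, the Gagliardo–Nirenberg inequalities give
$$|[\partial_x^k,u]\partial_xZ_1|_0\lesssim|u_x|_\infty|Z_1|_4+|Z_1|_\infty|u_x|_4 .$$
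The transport equation therefore yields $\frac d{dt}|Z_1|_4^2\le C(1+|Z_1|_4^2)$.

Thus $U$ is admissible and bounded in $X^4$ on $[0,T^*)$. This contradicts the continuation criterion. ∎

## 7. Proof of Theorem 3

All limits are taken along the given sequence of parameters.

**Parameters.** Put $k_*=T/(\varepsilon\sqrt\mu)$. The hypothesis says that $k_*^n\mu^s\to\infty$. Since $s\ge n$, it implies $k_*\mu\to\infty$, and hence $\varepsilon\to0$. Choose $L\ge1$ tending to infinity so slowly that
$$L\le k_*\mu,\qquad L^{s+1}k_*^{-n}\mu^{-s}\to0 .$$
Set
$$\sigma=Lk_*^{-n},\qquad k(t)=\frac L\mu+\frac t{\sqrt\mu}.$$
Then $\sigma k_*^2\to0$. Also $\mu^{-1}\le k\le2k_*$ on $[0,T/\varepsilon]$, and $k(T/\varepsilon)\ge k_*$.

**An oscillating approximate solution.** Let $\nu=\nabla b$ and $S=\sqrt{3/h_b}$, so that $\nabla S$ is a positive multiple of $\nu$. Fix a nonzero real function $\chi\in C_c^\infty(\{\nu\ne0\})$, and put
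$$V=\chi\nu-\mu\,\frac{h_b\,\nu^\perp\cdot\nabla(\chi|\nu|^2)}{6|\nu|^2}\,\nu^\perp .$$
The second term is omitted when $d=1$. Define
$$F=k^{-1}e^{ikS},\qquad\xi=FV,\qquad\bar\zeta=-\sigma\operatorname{Re}\operatorname{div}\xi,\qquad\bar u=\sigma h_b^{-1}\operatorname{Re}\partial_t\xi .$$
The functions $\bar\zeta$ and $\bar u$ are supported in a fixed compact set. Every derivative of order $j$ in $(t,x)$ of $(\bar\zeta,\Gamma\bar u)$ is $O(\sigma k^j)$.

Take $U_0=\bar U(0)$. Then $\|U_0\|_s\le C\sigma(L/\mu)^s\to0$. Moreover $\bar U$ eventually satisfies the hypotheses of Lemma 2.4 on $[0,T/\varepsilon]$, with $M=1$.

**The residual.** The linearized first equation holds exactly. By (3.1), the linearized second equation has residual $\sigma h_b\operatorname{Re}\mathcal E$, where
$$\mathcal E=F_{tt}J-\nabla\Big[\Big(1+\frac{\mu h_b}3\partial_t^2\Big)\operatorname{div}\xi\Big],$$
$$J=\frac V{h_b}+\frac\mu6\nabla(\nu\cdot V)+\mu\Big(\frac{\nu\cdot V}{3h_b}-\frac{\operatorname{div}V}6\Big)\nu .$$
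Here we used $(\nu\cdot V)\nabla F_{tt}=(V\cdot\nabla F_{tt})\nu$, which holds because $\nabla F_{tt}$ is parallel to $\nu$.

We have
$$\operatorname{div}\xi=\big(iV\cdot\nabla S+k^{-1}\operatorname{div}V\big)e^{ikS},\qquad\frac{\mu h_b}3\partial_t^2=S^{-2}\partial_k^2 .$$
The operator $1+S^{-2}\partial_k^2$ annihilates $e^{ikS}$, so the square bracket in $\mathcal E$ is $O(k^{-2})$.

When $d=2$, the choice of $V$ makes $\nu^\perp\cdot J=0$. In both dimensions, therefore, $J=\phi\nabla S$ with $\phi$ bounded in $C_c^\infty$. Consequently
$$F_{tt}J=\mu^{-1}k^{-2}\,\psi\,\nabla e^{ikS}=\mu^{-1}k^{-2}\big(\nabla(\psi e^{ikS})-e^{ikS}\nabla\psi\big),$$
where $\psi=-i\phi\,(-S^2-2iS/k+2/k^2)$ is bounded in $C^1_c$.

By (2.2), the linear terms contribute $O(\sigma\mu^{-3/2}k^{-2})$ to $|r|_0$. The nonlinear terms of either system contribute $O(\varepsilon\sigma^2k)$. Since $\int_0^\infty\mu^{-3/2}k^{-2}\,dt=1/L$,
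$$\int_0^{T/\varepsilon}|r|_0\,dt\le C\big(\sigma/L+\sigma^2k_*\big)=o(\sigma).$$

**Conclusion.** Suppose that the supremum in Theorem 3 stays bounded along a subsequence. Since $\varepsilon\to0$, the solution is eventually admissible, and the continuation criterion gives $T^*>T/\varepsilon$. Lemma 2.4 then gives $|\zeta-\bar\zeta|_0=o(\sigma)$ at time $T/\varepsilon$.

At that time,
$$\bar\zeta=\sigma\chi\,(\nu\cdot\nabla S)\sin(kS)+O(\sigma/k),$$
and $\nabla S\neq0$ on $\operatorname{supp}\chi$. Hence $|\bar\zeta|_0\simeq\sigma$. Integrating by parts $n$ times in the exact formula for $\bar\zeta$ gives $|\bar\zeta|_{-n}\le C\sigma k_*^{-n}$. Therefore
$$\sigma^2\lesssim\int\zeta\,\bar\zeta\le C|\zeta|_n\,\sigma k_*^{-n}.$$
It follows that $|\zeta(T/\varepsilon)|_n\gtrsim\sigma k_*^n=L\to\infty$, a contradiction. ∎
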